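\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\zh}{\widehat{\mathbb Z}}
\newcommand{\ol}{\overline}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult}
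\DeclareMathOperator{\Ht}{Ht}

\title[Maximal Galois Images of Hyperelliptic Jacobians]{A Short Proof that Most Hyperelliptic Jacobians Have Maximal Galois Image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Landesman, Swaminathan, Tao, and Xu proved that in the standard families of hyperelliptic curves over a number field, almost every Jacobian has the largest adelic Galois image that the family permits. This article gives a short proof of their theorem, for the same fields and families and with the same error term. We use neither their general theorem on rational families of abelian varieties nor any open image theorem. In their place are one sieve estimate and an elementary criterion for a group to contain $\Sp_{2g}(\FF_\ell)$. The index over $\QQ$ is computed by conjugating a single transvection.
\end{abstract}

\maketitle

\section{Introduction}

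\subsection{Background}

The torsion points of a $g$-dimensional principally polarized abelian variety (PPAV) $A$ over a number field $K$ are permuted by $G_K=\Gal(\ol K/K)$. This action is compatible with the Weil pairing, so it is recorded by a homomorphism
\[
\rho_A\colon G_K\to\GSp_{2g}(\zh)
\]
whose multiplier is the cyclotomic character $\chi$.

For an elliptic curve without complex multiplication, Serre~\cite{Ser72} showed that $\rho_A$ has open image, and that it is never surjective when $K=\QQ$. Duke~\cite{Duk97} found that almost all elliptic curves over $\QQ$ nevertheless have full image modulo every prime, and Jones~\cite{Jon10} that the adelic index is almost always $2$. Zywina~\cite{Zyw10a,Zyw10b} treated other number fields and other families.

The analogue for hyperelliptic Jacobians is~\cite[Theorem 1.2]{LSTX17}, due to Landesman, Swaminathan, Tao, and Xu. Their proof combines a computation of a $2$-adic commutator subgroup with their general theorem on families with big monodromy~\cite[Theorem 1.1]{LSTX19}. That theorem rests on Wallace's effective Hilbert irreducibility theorem~\cite{Wal14} and on Lombardo's explicit open image theorem~\cite{Lom15}, which is proved by studying the maximal subgroups of $\GSp_{2g}(\FF_\ell)$ and the action of inertia. A separate appendix is needed for $g=2$. Zywina later obtained an effective open image theorem from the theories of Nori and Larsen--Pink~\cite{Zyw19a}, and used it to bound the index for almost all members of an arbitrary rational family~\cite{Zyw19b}. The purpose of this article is to prove the hyperelliptic theorem without any of these results.

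\subsection{Main Result}

Fix $g\ge2$ throughout. The theorem concerns the following families.

\begin{definition}\label{def:families}
For $\nu\in\{2g+1,2g+2\}$, consider the smooth projective curves
\[
y^2=x^\nu+a_{\nu-1}x^{\nu-1}+\cdots+a_0
\]
over the open subset of $\mathbb A^\nu_K$ on which the right-hand side is squarefree. These two families and their subfamilies $a_{\nu-1}=0$ are the four \emph{standard families}.

Let $\mathscr X_g$ be the moduli stack of hyperelliptic curves of genus $g$ over $K$. A family of such curves over a dense open $U\subset\PP^r_K$ is a \emph{dominant family} if $U\to\mathscr X_g$ is dominant with geometrically connected generic fiber. For a dominant family we put $\nu=2g+2$.
\end{definition}

The $2$-torsion of a hyperelliptic Jacobian is canonically the group of even subsets of the $2g+2$ Weierstrass points, taken modulo complementation~\cite[Chapter IIIa]{Mum84}. This gives inclusions $S_{2g+1}\subset S_{2g+2}\subset\Sp_{2g}(\FF_2)$. Put
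\[
\GG=\{\gamma\in\GSp_{2g}(\zh):\gamma\bmod2\in S_\nu,\ \mult\gamma\in\chi(G_K)\},
\qquad
\Gamma=\GG\cap\Sp_{2g}(\zh).
\]
Write $\Ht$ for the absolute multiplicative height on $\PP^r(K)$. For $u\in\OO_K^r$, write $\|u\|$ for the largest absolute value of a conjugate of a coordinate of $u$.

\begin{theorem}[{\cite[Theorem 1.2]{LSTX17}}]\label{thm:main}
Let $U\subset\PP^r_K$ be the base of a standard or dominant family, and let $A_u$ be the Jacobian of the fiber over $u$. Put $\delta_\QQ=2$, and $\delta_K=1$ if $K\ne\QQ$. Every $u\in U(K)$ satisfies $[\GG:\rho_{A_u}(G_K)]\ge\delta_K$. Moreover, for each positive integer $n$, as $B\to\infty$,
\begin{align}
\frac{|\{u\in U(K)\cap\OO_K^r:\|u\|\le B,\ [\GG:\rho_{A_u}(G_K)]=\delta_K\}|}{|\{u\in U(K)\cap\OO_K^r:\|u\|\le B\}|}&=1+O((\log B)^{-n}),\label{eq:integral}\\
\frac{|\{u\in U(K):\Ht(u)\le B,\ [\GG:\rho_{A_u}(G_K)]=\delta_K\}|}{|\{u\in U(K):\Ht(u)\le B\}|}&=1+O((\log B)^{-n}).\label{eq:rational}
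\end{align}
The implied constants depend only on $n$ and the family, hence only on $n$, $g$, and $K$ for a standard family.
\end{theorem}

We keep the usual plan of sieving for small moduli and using isogeny estimates for large primes. It goes back to Duke and Zywina, and its higher-dimensional form is credited in~\cite{LSTX19} to Zureick-Brown and Zywina. There are three simplifications.

\begin{enumerate}
\item The open image theorem is replaced by Theorem~\ref{thm:group}, which follows from linear algebra and the theorems of Jordan and B\'ezout, uniformly in $g\ge2$. Pairing the Masser--W\"ustholz theorem with a single Frobenius element, without using inertia, is an idea of~\cite{Zyw19a}. Lemma~\ref{lem:A} is an elementary case of the principle that a reductive group is controlled by its rank and commutant~\cite{Win02}. Lemma~\ref{lem:B} borrows Nori's use of one-parameter subgroups~\cite{Nor87}.

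\item A single sieve estimate, Proposition~\ref{prop:sieve}, handles all small moduli, supplies that Frobenius element, and shows that there is no cyclotomic obstruction when $K\ne\QQ$. For the last point we compare two primes of $K$ above one rational prime, a device adapted from Zywina's work on elliptic curves~\cite{Zyw10a,Zyw10b}. As in~\cite{LSTX19}, we pass to finite fields by tame specialization.

\item The matrix and Lie algebra calculations of~\cite[Section 2]{LSTX17} are replaced by the observation that a transvection is conjugate in $\GG$ to its inverse when $K=\QQ$ (Lemma~\ref{lem:commutator}). Transvections are used to study related $2$-adic lifting problems in~\cite{BK17,Yel19}.
\end{enumerate}

Section~\ref{sec:groups} contains the group theory. In Section~\ref{sec:background} we state the classical results that we quote. We determine the monodromy in Section~\ref{sec:monodromy} and the value of $\delta_K$ in Section~\ref{sec:delta}. The sieve is carried out in Section~\ref{sec:sieve}, and Section~\ref{sec:finish} assembles the proof. The two computer-verified examples of~\cite[Theorem 1.3]{LSTX17} are a separate result, which we do not revisit.

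\section{Subgroups of Symplectic Groups}\label{sec:groups}

This section gives a criterion for a group to contain $\Sp_{2g}(\FF_\ell)$, followed by a lemma that passes from finite quotients to $\zh$.

\subsection{Notation and Standard Facts}

For a closed subgroup $H\subset\GSp_{2g}(\zh)$, let $H(m)$ be its image modulo $m$, let $H_\ell$ be its $\ell$-adic projection, and let $[H,H]$ be its closed commutator subgroup. For odd $\ell$, the group $\Sp_{2g}(\FF_\ell)$ is perfect and generated by transvections, and its proper normal subgroups lie in $\{\pm1\}$~\cite{OM78}. The Lie algebra $\mf{sp}_{2g}(\ol\FF_\ell)$ is then simple~\cite{Hog82}. We also use two well-known facts.

\begin{enumerate}
\item[(G1)] (Jordan) A subgroup of $\GL_{2g}(\FF_\ell)$ of order prime to $\ell$ has an abelian subgroup whose index is bounded in terms of $g$. Indeed, such a group lifts to characteristic zero, where Jordan's theorem~\cite[Chapter 9]{Ser16} applies.
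\item[(G2)] (Serre~\cite{Ser00}; see also~\cite[Theorem 1.3]{Vas03}) For $\ell\ge5$, no proper closed subgroup of $\Sp_{2g}(\ZZ_\ell)$ maps onto $\Sp_{2g}(\FF_\ell)$.
\end{enumerate}

\subsection{Main Group-Theoretic Result}

The eigenvalues of $s\in\GSp_{2g}(\FF_\ell)$ can be labeled $\lambda_{\pm1},\dots,\lambda_{\pm g}$ so that $\lambda_i\lambda_{-i}=\mult s$. Hence the products $\lambda_i\lambda_j$, with $i=j$ allowed, take at most $2g^2+1$ values.

\begin{definition}
The element $s$ is \emph{generic} if these products take exactly $2g^2+1$ values.
\end{definition}

Generic elements of $\Sp_{2g}(\FF_\ell)$ exist for all large $\ell$: reduce a diagonal matrix whose entries are $g$ fixed distinct primes and their inverses.

\begin{theorem}\label{thm:group}
There is a constant $c=c(g)$ with the following property. Let $\ell>c$ be prime, and let $H\subset\GSp_{2g}(\FF_\ell)$ be a subgroup containing a generic element. If every subgroup of $H$ of index at most $c$ acts irreducibly on $\ol\FF_\ell^{\,2g}$, then $H\supset\Sp_{2g}(\FF_\ell)$.
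\end{theorem}

\subsection{Proof of Theorem~\ref{thm:group}}

Put $V=\ol\FF_\ell^{\,2g}$ and $\mf g=\mf{sp}(V)$, and let $H$ act on $\mf g$ by conjugation.

\begin{proof}[Proof of Theorem~\ref{thm:group} assuming Lemmas~\ref{lem:A} and~\ref{lem:B}]
Take $c$ large. An abelian group cannot act irreducibly on $V$, so $\ell$ divides $|H|$ by (G1). Lemma~\ref{lem:A} shows that $H$ acts irreducibly on $\mf g$, and Lemma~\ref{lem:B} then gives the conclusion.
\end{proof}

\begin{lemma}\label{lem:A}
Let $\ell$ be odd. If $H$ contains a generic element $s$ and its subgroups of index at most $4^g$ act irreducibly on $V$, then $H$ acts irreducibly on $\mf g$.
\end{lemma}

\begin{proof}
The eigenvalues of $s$ are distinct, so $V$ has a symplectic basis of eigenvectors $e_{\pm1},\dots,e_{\pm g}$. Let $\mf t\subset\mf g$ be the diagonal subalgebra, and let $\epsilon_i=-\epsilon_{-i}$ be the weight of $e_i$. The $2g^2$ roots of $\mf g$ are the differences $\epsilon_i-\epsilon_j$ with $i\ne j$. On the corresponding root lines $s$ acts by $\lambda_i\lambda_{-j}/\mult s$. Since $s$ is generic, distinct root lines have distinct eigenvalues, none equal to $1$. Thus every $s$-stable subspace of $\mf g$ is the sum of a subspace of $\mf t$ and some root lines.

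Let $W\ne0$ be an $H$-stable subspace of $\mf g$, and put
\[
\mf n=\{X\in\mf g:[X,W]\subset W\}.
\]
This is an $H$-stable Lie subalgebra. By the preceding paragraph it contains $\mf t$, and it is the sum of $\mf t$ and some root lines. An $\mf n$-stable subspace of $V$ is $\mf t$-stable, hence spanned by some of the $e_i$. So there are at most $4^g$ such subspaces. They are permuted by $H$, so each has a stabilizer of index at most $4^g$, and is therefore $0$ or $V$.

Write $j\to i$ if $i=j$ or if $\mf n$ contains the root line of $\epsilon_i-\epsilon_j$. This relation is transitive, because the structure constants $\pm1,\pm2$ of type $C_g$ are nonzero modulo $\ell$. For fixed $j$, the span of the $e_i$ with $j\to i$ is therefore $\mf n$-stable, and so equals $V$. Hence $\mf n$ contains every root line. Thus $W$ is an ideal of the simple Lie algebra $\mf g$, and $W=\mf g$.
\end{proof}

\begin{lemma}\label{lem:B}
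Let $\ell$ be large in terms of $g$. If $\ell$ divides $|H|$ and $H$ acts irreducibly on $\mf g$, then $H\supset\Sp_{2g}(\FF_\ell)$.
\end{lemma}

\begin{proof}
Put $H_0=H\cap\Sp_{2g}(\FF_\ell)$ and $D=\dim\mf g$. An element $x\in H$ of order $\ell$ is unipotent and lies in $H_0$. Its powers are given by the polynomial
\[
x^t=\sum_{k<2g}\binom tk(x-1)^k.
\]
The equations saying that $x^t$ is symplectic have degree less than $4g<\ell$ in $t$, so they hold identically. Hence the derivative of $x^t$ at $t=0$ lies in $\mf g$. It is nonzero, being $x-1$ times an invertible matrix, so its $H$-conjugates span $\mf g$. We can therefore choose $H$-conjugates $x_1,\dots,x_D$ of $x$ for which the polynomial map
\[
\FF_\ell^D\to H_0,\qquad(t_1,\dots,t_D)\mapsto x_1^{t_1}\cdots x_D^{t_D}
\]
has injective differential at the origin.

Select $D$ matrix entries of this map whose Jacobian determinant is nonzero at the origin. These entries have degree at most $E=2gD$. The determinant has degree at most $DE$, so it is nonzero at $\ell^D-DE\ell^{D-1}\ge\ell^D/2$ points or more. By B\'ezout's theorem, at most $E^D$ of these points lie in any one fiber. Thus $|H_0|\ge\ell^D/(2E^D)$.

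Since $|\Sp_{2g}(\FF_\ell)|<\ell^D$, the index of $H_0$ is less than $2E^D<\ell$. Transvections have order $\ell$, so they act trivially on the cosets of $H_0$. They generate $\Sp_{2g}(\FF_\ell)$, and the lemma follows.
\end{proof}

\subsection{Lifting to $\zh$}

The following argument is standard.

\begin{lemma}\label{lem:lift}
Let $\Lambda\subset\Sp_{2g}(\zh)$ be the preimage of a subgroup of $\Sp_{2g}(\FF_2)$, and let $N\subset\Lambda$ be a closed subgroup. If $N(m)=\Lambda(m)$ for $m=6^3$ and for every prime $m\ge5$, then $N=\Lambda$.
\end{lemma}

\begin{proof}
In the projection of $N$ to $\Lambda_2\times\Lambda_3$, the elements congruent to $1$ modulo $6^2$ form a closed subgroup of the product of a pro-$2$ group and a pro-$3$ group. This subgroup is therefore itself a product $P_2\times P_3$. By hypothesis, $P_\ell$ contains a lift of $1+\ell^2X\bmod\ell^3$ for every $X\in\mf{sp}_{2g}(\FF_\ell)$. Since
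\[
(1+\ell^kX)^\ell\equiv1+\ell^{k+1}X\pmod{\ell^{k+2}}\qquad(k\ge2),
\]
the closed group $P_\ell$ is the full congruence subgroup of level $\ell^2$. So $N$ maps onto $\Lambda_2\times\Lambda_3$.

Now let $\ell\ge5$. By (G2), $N$ maps onto $\Lambda_\ell=\Sp_{2g}(\ZZ_\ell)$, and the only finite simple quotient of $\Lambda_\ell$ is $\PSp_{2g}(\FF_\ell)$. This group is larger than every composition factor of $\prod_{p<\ell}\Lambda_p$. By Goursat's lemma and induction, $N$ maps onto $\prod_{p\le\ell}\Lambda_p$ for every $\ell$. As $N$ is closed, $N=\Lambda$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Background}\label{sec:background}

Put $d=[K:\QQ]$. A family of PPAVs over a dense open $U\subset\PP^r_K$ has a monodromy representation $\rho\colon\pi_1(U)\to\GSp_{2g}(\zh)$. A point $u\in U(K)$ gives a map $G_K\to\pi_1(U)$, defined up to conjugacy, whose composite with $\rho$ is $\rho_{A_u}$. We write $H_u$ for the image of $\rho_{A_u}$, and $\rho_{u,m}$ for its reduction modulo $m$.

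Besides the Kronecker--Weber theorem and Weil's Riemann hypothesis for curves and abelian varieties, we quote the following classical results.

\begin{enumerate}
\item[(C1)] (A'Campo~\cite[Th\'eor\`eme 1]{AC79}) The monodromy of the complex family $y^2=f(x)$, with $f$ monic and squarefree of degree $\nu$, maps the braid group on $\nu$ strands onto the preimage of $S_\nu$ in $\Sp_{2g}(\ZZ)$. The standard generators act by transvections $w\mapsto w+\langle w,v\rangle v$ with $v$ primitive.

\item[(C2)] (Zariski; see~\cite[Section 3.2.2]{Voi03}) If a line $L$ meets a reduced hypersurface $Z\subset\PP^r_{\mathbb C}$ in exactly $\deg Z$ distinct points, then $\pi_1(L\setminus Z)\to\pi_1(\PP^r_{\mathbb C}\setminus Z)$ is surjective.

\item[(C3)] (Tame specialization~\cite[Expos\'e XIII, Sections 2 and 5]{SGA1}) Let $S$ be a connected regular noetherian scheme whose generic point has characteristic zero. Let $Z\subset\PP^1_S$ be a divisor that is finite \'etale over $S$, and let $Y\to\PP^1_S\setminus Z$ be finite \'etale. Then the geometric fibers of $Y$ over $S$ are tamely ramified covers, and they all have the same number of connected components.

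\item[(C4)] (Large sieve~\cite[Section 12.1]{Ser97}) Let $\mathcal P$ be a nonempty set of primes, each at most $B^{1/2}$. Suppose that a subset of $\ZZ^k$ lies in a cube of side $O(B)$ and misses a proportion at least $\omega>0$ of the classes modulo each $p\in\mathcal P$. Then it has $O(B^k/(\omega|\mathcal P|))$ elements.

\item[(C5)] (Siegel--Walfisz for number fields~\cite{Mit56,Gol70}) Fix a number field and $a>0$. As $Q\to\infty$, its prime ideals of norm at most $Q$ are asymptotically equally divided among the narrow ray classes modulo $m$, uniformly for $m\le(\log Q)^a$.

\item[(C6)] (Masser--W\"ustholz~\cite[Corollaries 1 and 2 and the final remark]{MW95}) There are constants $c_1,\kappa$ depending only on $g$ with the following property. Let $A$ be a $g$-dimensional abelian variety over a number field $L$, with stable Faltings height $h_F(A)$. For primes $\ell>c_1\max([L:\QQ],h_F(A))^\kappa$, the $G_L$-module $A[\ell]$ is semisimple with commutant $\End_L(A)\otimes\FF_\ell$.

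\item[(C7)] (Heights) There are $\asymp B^{d(r+1)}$ points of $\PP^r(K)$ of height at most $B$, and each has a representative $\tilde u\in\OO_K^{r+1}$ with $\|\tilde u\|\ll B$~\cite[Sections 2.5 and 13.4]{Ser97}. The Faltings height of a PPAV is bounded above by a linear function of the logarithmic Weil height of its moduli point~\cite[Section 3]{Fal83}. By functoriality of Weil heights, $h_F(A_u)\le O(\log B)$ in a fixed family whenever $\Ht(u)\le B$ and $B\ge2$.
\end{enumerate}

\subsection{Monodromy of the Families}\label{sec:monodromy}

\begin{lemma}\label{lem:monodromy}
For a standard or dominant family, and in a suitable symplectic basis,
\begin{equation}\label{eq:monodromy}
\rho(\pi_1(U_{\ol K}))=\Gamma\qquad\text{and}\qquad\rho(\pi_1(U))=\GG.
\end{equation}
\end{lemma}

\begin{proof}
The absolute Galois group of $K(U)$ maps onto $\pi_1(U)$. It acts on the $2$-torsion of the generic Jacobian by permuting the Weierstrass points, and it fixes the one at infinity when $\nu$ is odd. This gives the inclusions $\subset$ in~\eqref{eq:monodromy}. Since $\mult\circ\rho$ has image $\chi(G_K)$, the first equality implies the second.

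For the two standard families with $a_{\nu-1}$ unrestricted, the first equality follows from (C1) by taking closures, as in~\cite{LSTX17}. The substitution $x\mapsto x-a_{\nu-1}/\nu$ expresses each of them as a pullback of its subfamily $a_{\nu-1}=0$, so the subfamily has monodromy at least as large. For the same reason, the geometric monodromy of the universal family over $\mathscr X_g$ contains $\Gamma$.

For a dominant family it now suffices to show that $\pi_1(U_{\ol K})\to\pi_1(\mathscr X_{g,\ol K})$ is surjective. Let $Y\to\mathscr X_{g,\ol K}$ be a connected finite \'etale cover, which is irreducible because $\mathscr X_g$ is smooth. Each connected component of its pullback to $U_{\ol K}$ maps onto $U_{\ol K}$, and therefore meets the fiber over the generic point of $Y$. That fiber is connected by hypothesis. So the pullback is connected, as required.
\end{proof}

\subsection{Computing $\delta_K$}\label{sec:delta}

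Let $\Gamma^+\subset\Gamma$ be the preimage of the alternating group in $S_\nu$.

\begin{lemma}\label{lem:commutator}
If $K=\QQ$, then $[\GG,\GG]=\Gamma^+$.
\end{lemma}

\begin{proof}
The multiplier and the sign are trivial on commutators, so $[\GG,\GG]\subset\Gamma^+$. The standard generators of the braid group are conjugate to one another. By (C1), the group $\Gamma/[\GG,\GG]$ is therefore topologically generated by one transvection $T\colon w\mapsto w+\langle w,v\rangle v$.

Extend $v$ to a symplectic basis $e_{\pm1},\dots,e_{\pm g}$ of $\ZZ^{2g}$ with $e_1=v$. Let $R$ fix $e_1,\dots,e_g$ and negate $e_{-1},\dots,e_{-g}$. Then $R\equiv1\pmod2$ and $\mult R=-1$, so $R\in\GG$. Since
\[
RTR^{-1}=T^{-1},
\]
we have $T^2\in[\GG,\GG]$. Thus $[\GG,\GG]$ has index at most $2$ in $\Gamma$.
\end{proof}

Put $\Lambda=\Gamma^+$ if $K=\QQ$ and $\Lambda=\Gamma$ otherwise, so that $[\Gamma:\Lambda]=\delta_K$. For $u\in U(K)$, put
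\[
N_u=H_u\cap\Gamma=\rho_{A_u}(\ker\chi).
\]
This normal subgroup of $H_u$ contains $[H_u,H_u]$. When $K=\QQ$ it equals $[H_u,H_u]$, by the Kronecker--Weber theorem. So $N_u\subset\Lambda$ in every case. Also $\GG=\Gamma H_u$, because $\mult H_u=\chi(G_K)$. Therefore
\begin{equation}\label{eq:index}
[\GG:H_u]=[\Gamma:N_u]=\delta_K\cdot[\Lambda:N_u].
\end{equation}
This proves the lower bound in Theorem~\ref{thm:main}. It remains to show that $N_u=\Lambda$ for most $u$.

\subsection{Prescribing Frobenius Elements}\label{sec:sieve}

From now on, we allow any family of PPAVs that satisfies~\eqref{eq:monodromy} over a dense open $U\subset\mathbb A^r_K$. Implied constants may depend on the family.

There are $\asymp B^{dr}$ points $u\in\OO_K^r$ with $\|u\|\le B$, and a fixed hypersurface contains only $O(B^{d(r-1)})$ of them. Shrinking $U$ preserves~\eqref{eq:monodromy}, so we may assume that $U=\{\Delta\ne0\}$ for a squarefree $\Delta\in K[t_1,\dots,t_r]$ of total degree $e\ge1$. A change of variables in $\GL_r(\ZZ)$ alters $\|u\|$ by a bounded factor, so after rescaling $\Delta$ we may also assume that it is monic of degree $e$ in $t_r$. Let $\Theta\in K[t_1,\dots,t_{r-1}]$ be its discriminant in $t_r$, which is nonzero.

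\begin{lemma}\label{lem:local}
There is a constant $c_2$ with the following property. Let $m\ge1$, let $h=|\Gamma(m)|$, and let $\gamma\in\Gamma(m)$. Let $\mf p$ be a prime of $K$ of prime norm $p$, with $p\equiv1\pmod m$ and $p>c_2h^2$. Then for all $u\in\OO_K^r$ in at least $p^r/(4h)$ of the classes modulo $\mf p$, the fiber $A_u$ has good reduction at $\mf p$ and $\rho_{u,m}(\Frob_{\mf p})$ is conjugate to $\gamma$ in $\GG(m)$.
\end{lemma}

\begin{proof}
Choose an integer $M$ such that $\Delta$ has coefficients in $\OO=\OO_K[1/M]$ and the family extends over $\Spec\OO[t_1,\dots,t_r,1/\Delta]$. After inverting $m$, the representation $\rho\bmod m$ defines an \'etale $\GG(m)$-cover of this scheme. We restrict it to lines in the $t_r$-direction, and apply (C3) with
\[
S=\Spec\OO[1/m][t_1,\dots,t_{r-1},1/\Theta],\qquad Z=\{\Delta=0\}\cup\{t_r=\infty\}.
\]
By (C2), applied to $\PP^r\setminus U$, the line over a complex point of $S$ has monodromy $\Gamma(m)$. By (C3), the geometric monodromy of the line over any point of $S$ has the same index in $\GG(m)$, and so has order $h$.

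For $c_2$ large, there are at least $p^{r-1}/2$ points in $S(\OO_K/\mf p)$. Fix one of them. The arithmetic monodromy of its line lies in $\Gamma(m)$, because $p\equiv1\pmod m$. So the arithmetic and geometric monodromy both equal $\Gamma(m)$. We obtain a smooth projective geometrically connected $\Gamma(m)$-cover $Y\to\PP^1_{\FF_p}$, tamely branched over at most $e+1$ geometric points. By Riemann--Hurwitz, its genus is at most $eh$.

The points $y\in Y(\ol\FF_p)$ with $\Frob(y)=\gamma y$ are the rational points of a twist of $Y$. By Weil's bound there are at least $p-2eh\sqrt p$ of them. At most $(e+1)h$ lie over $Z$. The others lie over $\FF_p$-points whose Frobenius is conjugate to $\gamma$, with at most $h$ over each. For $c_2$ large, the line therefore has at least
\[
p/h-2e\sqrt p-(e+1)\ge p/(2h)
\]
such points. If $u$ reduces to one of them, then $A_u$ has good reduction at $\mf p$ and the same Frobenius class. Summing over the lines proves the lemma.
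\end{proof}

\begin{proposition}\label{prop:sieve}
Fix $a>0$, and let $Q\le B^{1/2}$ be sufficiently large. All but $O(B^{dr}Q^{-1/2})$ of the points $u\in U(K)\cap\OO_K^r$ with $\|u\|\le B$ have the following property.

For every $m\le(\log Q)^a$ and every $\gamma\in\Gamma(m)$, some prime $p\le Q$ not dividing $m$ splits completely in $K$ into primes $\mf p_1,\dots,\mf p_d$ of good reduction for $A_u$ such that
\begin{itemize}
\item $\rho_{u,m}(\Frob_{\mf p_1})$ is conjugate to $\gamma$ in $\GG(m)$, and
\item $\rho_{u,m}(\Frob_{\mf p_j})=1$ for $j>1$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $m$ and $\gamma$, and put $h=|\Gamma(m)|\le m^{4g^2}$. Let $\mathcal P$ be the set of primes $p\equiv1\pmod m$ in $[Q^{1/2},Q]$ that split completely in $K$. We claim that $|\mathcal P|\ge Q^{3/4}$. To see this, apply (C5) to the Galois closure $L$ of $K$. There are $O(m^{[L:\QQ]})$ ray classes, and ideals in the trivial class have norm $1$ modulo $m$. All but $O(Q^{1/2})$ of the prime ideals counted have as norm a completely split prime exceeding $Q^{1/2}$, and the claim follows.

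For $p\in\mathcal P$ we have $p>c_2h^2$ and $\OO_K^r/p\OO_K^r=\prod_j(\OO_K/\mf p_j)^r$. Applying Lemma~\ref{lem:local} to each factor shows that $p$ has the required property whenever $u$ lies in a certain set of classes modulo $p$, of density at least $(4h)^{-d}$. By (C4), the number of $u$ that avoid these classes for every $p\in\mathcal P$ is $O(h^dB^{dr}Q^{-3/4})$. Both $h$ and the number of pairs $(m,\gamma)$ are bounded by fixed powers of $\log Q$, so summing over the pairs gives the result.
\end{proof}

\subsection{Finishing the Proof}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $n$ and let $B$ be large. Say that a property holds for \emph{almost all} $u$ if it fails for $O(B^{dr}(\log B)^{-n})$ of the points $u\in U(K)\cap\OO_K^r$ with $\|u\|\le B$.

\medskip\noindent
\emph{Step 1: For each fixed $a>0$, almost all $u$ satisfy $N_u(m)=\Lambda(m)$ for every $m\le(\log B)^a$.}

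Apply Proposition~\ref{prop:sieve} with $Q=B^{1/2}$ and exponent $a+1$, and let $u$ have the property stated there. Put
\[
F=H_u(m)\cap\Gamma(m)\quad\text{if }K=\QQ,\qquad F=N_u(m)\quad\text{if }K\ne\QQ.
\]
We claim that every $\gamma\in\Gamma(m)$ is conjugate in $\GG(m)$ to an element of $F$. If $K=\QQ$, we can take $\rho_{u,m}(\Frob_p)$, where $p$ is the prime given by the proposition.

If $K\ne\QQ$, let $\sigma_1\in G_K$ be a Frobenius element at $\mf p_1$. Since $p$ splits completely, all decomposition groups of $G_\QQ$ above $p$ lie in $G_K$, and some $G_\QQ$-conjugate $\sigma_2$ of $\sigma_1$ is a Frobenius element at $\mf p_2$. The character $\chi$ extends to $G_\QQ$, so $\chi(\sigma_1)=\chi(\sigma_2)$. Hence
\[
\rho_{u,m}(\sigma_1)=\rho_{u,m}(\sigma_1\sigma_2^{-1})\in N_u(m),
\]
which proves the claim.

Now $H_u(m)$ normalizes $F$, and $\GG(m)=\Gamma(m)H_u(m)$. So the $\Gamma(m)$-conjugates of $F$ already cover $\Gamma(m)$. A finite group is never covered by the conjugates of a proper subgroup, so $F=\Gamma(m)$. This is the desired statement if $K\ne\QQ$. If $K=\QQ$, it gives $H_u(m)=\GG(m)$, and then $N_u(m)=[\GG(m),\GG(m)]=\Lambda(m)$ by Lemma~\ref{lem:commutator}.

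\medskip\noindent
\emph{Step 2: For some $a>0$, almost all $u$ satisfy $N_u(\ell)=\Sp_{2g}(\FF_\ell)$ for every prime $\ell>(\log B)^a$.}

Since $\Sp_{2g}(\FF_\ell)$ is perfect and $N_u\supset[H_u,H_u]$, it suffices to check the two hypotheses of Theorem~\ref{thm:group} for $H_u(\ell)$.

We begin with irreducibility. By Step 1 and (G2), almost all $u$ satisfy $(N_u)_5=\Sp_{2g}(\ZZ_5)$. Every endomorphism of $A_u$ over $\ol K$ then commutes with an open subgroup of $\Sp_{2g}(\ZZ_5)$, and so acts as a scalar on the $5$-adic Tate module. Thus $\End_{\ol K}(A_u)=\ZZ$. A subgroup of $H_u(\ell)$ of index at most $c$ has the form $\rho_{u,\ell}(G_L)$ with $[L:K]\le c$. By (C6) and (C7), for $\ell>(\log B)^{\kappa+1}$ it acts semisimply with commutant $\FF_\ell$. It is therefore absolutely irreducible.

To find a generic element, fix an odd prime $q$ and a generic $\gamma\in\Sp_{2g}(\FF_q)=\Gamma(q)$. Apply Proposition~\ref{prop:sieve} with $Q=(\log B)^{2n}$ and $m=q$. For almost all $u$, it gives a prime $\mf p$ of good reduction, of norm $p\le Q$, for which $\rho_{u,q}(\Frob_{\mf p})$ is generic.

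The characteristic polynomial of $\Frob_{\mf p}$ has integer coefficients independent of $\ell\ne p$, and its complex roots have absolute value $\sqrt p$. Let $\Pi$ be the set of products of two of these roots, not necessarily distinct. Reduction modulo a prime above $q$ shows that $|\Pi|\ge2g^2+1$. The set $\Pi$ is Galois stable and has at most $4g^2$ elements, so
\[
\prod_{\substack{\alpha,\beta\in\Pi\\ \alpha\ne\beta}}(\alpha-\beta)
\]
is a nonzero rational integer of absolute value at most $(2Q)^{16g^4}$. For every prime $\ell$ above this bound, the elements of $\Pi$ remain distinct modulo a prime above $\ell$, and so $\rho_{u,\ell}(\Frob_{\mf p})$ is generic. Thus Step 2 holds with $a=1+\max(\kappa,32ng^4)$.

\medskip\noindent
\emph{Step 3: Counting.}

Take $a$ as in Step 2. By Steps 1 and 2 and Lemma~\ref{lem:lift}, almost all $u$ satisfy $N_u=\Lambda$. Together with~\eqref{eq:index}, this proves~\eqref{eq:integral}.

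For~\eqref{eq:rational}, pull the family back to the cone $\widetilde U\subset\mathbb A^{r+1}_K\setminus\{0\}$ over $U$. The map $\widetilde U\to U$ is a $\mathbb G_m$-bundle, so the new family still satisfies~\eqref{eq:monodromy}, and the integral estimate applies to it. By (C7), each $u\in U(K)$ with $\Ht(u)\le B$ lifts to an integral point $\tilde u$ of the cone with $\|\tilde u\|\ll B$ and $A_{\tilde u}=A_u$. Hence only $O(B^{d(r+1)}(\log B)^{-n})$ of these $u$ have $[\GG:H_u]\ne\delta_K$. The same lifting shows that $\PP^r\setminus U$ contains $O(B^{dr})$ points of height at most $B$. The denominator in~\eqref{eq:rational} is therefore $\asymp B^{d(r+1)}$, and the proof is complete.
\end{proof}

\end{document}
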